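\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\renewcommand{\bar}[1]{\overline{#1}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bH}{\mathbf{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\im}{im}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theoremintro}{Theorem}
\numberwithin{equation}{section}

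\title[Quasi-projectivity of the Moduli Space of Higgs Bundles]{A Short
Analytic Proof of the Quasi-projectivity of the Moduli Space of Higgs Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  Fan showed by analytic methods that the gauge-theoretic moduli space of Higgs
  bundles has a normal projective compactification. We give a shorter proof. One
  elliptic estimate shows that the natural metric on the determinant line bundle
  is strictly positive, also at the singular points. Taking a maximum of finitely
  many metrics carries this positivity to the compactification, and Grauert's
  embedding theorem applies. We also find exactly which powers of the
  determinant line bundle extend to the compactification, which corrects one
  point in Fan's statement.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Fix a compact Riemann surface $M$ of genus $g_M\geq2$ and a Hermitian vector
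bundle $E\to M$ of rank $n$ and degree $0$. Gauge theory makes the moduli space
$\M$ of Higgs bundle structures on $E$ into a normal complex space
\cite{FanC}. One way to see that $\M$ is quasi-projective is to construct an
algebraic moduli space, by Geometric Invariant Theory \cite{Nitsure,Simpson94} or
by theta functions \cite{Faltings}, and then to compare the two spaces. On the
algebraic side, Simpson \cite{Simpson97} introduced compactifications by
$\C^*$-quotients, and projective compactifications were obtained by Schmitt
\cite{Schmitt} and de Cataldo \cite{Cataldo}. On the analytic side, Hausel
\cite{Hausel} treated a smooth moduli space in rank 2 by a symplectic cut, and
Fan \cite{Fan} extended his method to the singular space $\M$. The aim of this
paper is to give a short proof of Fan's theorem. Like the original, it does not
use the algebraic moduli space.

We first introduce the objects involved. Let $\A$ be the space of unitary
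connections on $E$, and put
\begin{equation}
  \sC=\A\times\Omega^{1,0}(\End E),\qquad
  \B=\{(A,\Phi)\in\sC\colon\bar{\partial}_A\Phi=0\}.
\end{equation}
The unitary gauge group $\G$ and the complex gauge group $\G^\C$ act on the
right. We write $\B^s\subset\B^{ps}\subset\B^{ss}$ for the sets of stable,
polystable and semistable Higgs bundles, so that $\M=\B^{ps}/\G^\C$. The
$L^2$-metric gives the complex affine space $\sC$ a constant K\"ahler form
$\Omega$. We normalize it as in \cite{Fan}, so that the moment map of $\G$ is
\begin{equation}
  \mu(A,\Phi)=\frac{1}{4\pi^2}(F_A+[\Phi,\Phi^*]).
\end{equation}
Let $\bL\to\sC$ be the pullback of the determinant line bundle of Quillen and
Donaldson on $\A$ (see Section~\ref{sec:bundle}).

The group $\C^*$ acts on $\M$ by scaling $\Phi$, and the characteristic polynomial
of $\Phi$ defines the Hitchin map
$h\colon\M\to\bigoplus_{d=1}^nH^0(M,\K_M^d)$. With $\C^*$ acting on $\M\times\C$
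by $t(x,z)=(tx,tz)$, the compactification used in \cite{Fan} is
\begin{equation}
  \bar{\M}=W/\C^*,\qquad W=(\M\times\C)\setminus(h^{-1}(0)\times\{0\}).
\end{equation}
It carries the quotient topology and the sheaf of invariant holomorphic
functions. The main result consists of the next two statements.

\begin{theoremintro}\label{thm:compact}
  $\bar{\M}$ is a normal compact complex space. The map $x\mapsto[x,1]$
  identifies $\M$ with a dense open subset, whose complement $Z$ is analytic of
  pure codimension $1$.
\end{theoremintro}

\begin{theoremintro}\label{thm:ample}
  Let $m=\lcm(1,\dots,n)$.
  \begin{enumerate}
  \item $\bL|_{\B^{ss}}$ descends to a holomorphic line bundle $\sL$ on $\M$.
  \item $\sL^m$ extends to an ample line bundle $\bar{\sL}$ on $\bar{\M}$.
  \end{enumerate}
  In particular, $\bar{\M}$ is a projective variety and $\M$ is Zariski open in
  it.
\end{theoremintro}

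These are Theorems 1 and 4 of \cite{Fan}, except that the latter is stated with
$\sL$ in place of $\sL^m$. For $n\geq2$ that statement needs this correction,
because our exponent is the best possible.

\begin{theoremintro}\label{thm:sharp}
  If $\sL^l$ extends to a line bundle on $\bar{\M}$, then $m$ divides $l$.
\end{theoremintro}

The reason is that the finite $\C^*$-stabilizers in $W$ can act nontrivially on
the fibers of $\sL$, whereas \cite[\S6.2]{Fan} takes this action to be trivial.
Theorem~\ref{thm:sharp} is not used in the other proofs, and it makes no claim
about other compactifications.

The line bundle $\sL$ inherits a continuous Hermitian metric from $\bL$. Fan
proved that its local weights are plurisubharmonic, and strictly so along each
orbit type stratum. He left open whether they are strictly plurisubharmonic on
$\M$ itself. Our proof rests on the fact that they are.

\begin{theoremintro}\label{thm:kahler}
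  The local weights of the metric on $\sL$ are strictly plurisubharmonic. Divided
  by $2\pi$, they define a K\"ahler metric on the complex space $\M$, with
  continuous potentials, which is the $L^2$-metric on the stable locus.
\end{theoremintro}

Let us explain the argument and the plan of the paper. Section~\ref{sec:prelim}
states the results that we quote. In Section~\ref{sec:descent} we descend $\bL$
by writing down equivariant frames. Theorem~\ref{thm:kahler} is proved in
Section~\ref{sec:kahler}. It amounts to saying that a holomorphic function on
$\M$ has locally bounded gradient for the $L^2$-metric, even near a singular
point. Such a function lifts to a holomorphic function on an open subset of a
Sobolev completion of $\sC$, where its derivative is locally bounded. The tangent
vectors of the stable locus are harmonic forms, and on these the Sobolev norm is
uniformly equivalent to the $L^2$-norm. This gives the bound. In
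Section~\ref{sec:proj} we cover $\bar{\M}$ by finite quotients of hypersurfaces in
$\M\times\C$. Each of them receives a positive metric from
Theorem~\ref{thm:kahler}, and we glue these metrics by taking a maximum.

In this way we do without the orbit type stratification, the symplectic cut and
the general descent lemmas of \cite{Fan}. We also avoid the proof that
$\bar{\sL}$ is big on every subvariety, which uses resolution of singularities
and Popovici's criterion. Those auxiliary results are neither used nor reproved
here.

Several ingredients have precedents. The finite-dimensional model for
Theorem~\ref{thm:kahler} is the theorem of Heinzner, Huckleberry and Loose on
singular K\"ahler quotients \cite{HHL}. Metrics with continuous potentials were
constructed on moduli of polystable vector bundles by Buchdahl and Schumacher
\cite{BS}, and on moduli of polarized manifolds by Dervan and Naumann \cite{DN}.
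Our frames come from Quillen's Gaussian trivialization \cite{Quillen}. The role of
stabilizers in descent is familiar from Kempf's lemma \cite{Drezet} and from
\cite{Sjamaar}. Gluing by maxima is a standard device, used for instance by
Richberg \cite{Richberg}.

All complex spaces below are reduced and Hausdorff. We fix $k\geq2$, and complete
$\sC$ in the $L^2_k$-norm $\|\cdot\|_k$ and the gauge groups in the
$L^2_{k+1}$-norm. This does not change $\M$ \cite{FanC,FanO}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The moduli space and its charts}
Let $\N=\B\cap\mu^{-1}(0)$ be the set of solutions of Hitchin's equations. Each
$\G$-orbit in $\N$ contains a smooth solution, and the letter $p$ always denotes
a smooth one. The set $\B^{ss}$ is open in $\B$.

\begin{proposition}[\cite{Hitchin,Simpson88,Wilkin,Wentworth,FanC}]\label{prop:HK}
  The closure of the $\G^\C$-orbit of $q\in\B^{ss}$ contains exactly one
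  polystable orbit $\pi(q)$. The map $\pi\colon\B^{ss}\to\M$ is continuous and
  induces a homeomorphism $\N/\G\to\M$. The Hitchin map $h$ is proper.
\end{proposition}

For an open set $O\subset\sC$, put $U_O=\pi(O\cap\N)$. It follows that
\begin{equation}\label{eq:sat}
  U_O\text{ is open in }\M\text{, and every $\G^\C$-orbit in }\pi^{-1}(U_O)
  \text{ meets }O.
\end{equation}
Indeed, $\N\to\N/\G$ is an open map, and the closure of such an orbit contains a
point of $O\cap\N$.

A point $q=(A,\Phi)\in\B$ defines the elliptic complex
$(\Omega^\bullet(\End E),D_q'')$, where $D''_q=\bar{\partial}_A+[\Phi,\cdot]$. Its
space of harmonic 1-forms $\bH^1_q\subset T_q\sC$ is the kernel of the first order
elliptic operator $P_q=D''_q\oplus(D''_q)^*$.

Let $p\in\N$. As a Higgs bundle, $p$ is a sum $\bigoplus_i\E_i\otimes V_i$, where
the $\E_i$ are pairwise non-isomorphic stable Higgs bundles of degree $0$ and the
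$V_i$ are nonzero vector spaces. Its stabilizer in $\G^\C$ is
$G=\prod_iGL(V_i)$, the complexification of the compact connected group
$K=G\cap\G$. The group $G$ acts linearly on $\bH^1_p$ and preserves the complex
symplectic form $\omega_\C(x,x')=\int_M\tr(x\wedge x')$. Let $\nu$ be the moment
map of this action, given by
$\langle\nu(x),\xi\rangle=\frac12\omega_\C(x\xi,x)$. The complex structure of
$\M$ is defined by the following Kuranishi charts.

\begin{proposition}[\cite{FanC}]\label{prop:slice}
  The space $\M$ is normal. For $p\in\N$, there are an open neighborhood $S$ of
  $0$ in $\nu^{-1}(0)$, saturated for the affine quotient
  $\nu^{-1}(0)\to\nu^{-1}(0)\sslash G$, and a $G$-equivariant holomorphic map
  $\theta$ from an invariant neighborhood of $S$ in $\bH^1_p$ to $\sC$, with the
  following properties.
  \begin{enumerate}
  \item $\theta(0)=p$, and $d\theta_0$ is the inclusion.
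  \item The map $[x,g]\mapsto\theta(x)g$ is a homeomorphism of $S\times_G\G^\C$
    onto an open subset of $\B^{ss}$. In particular, $x\in S$ and $\theta(x)$
    have the same stabilizer.
  \item $\theta(x)$ is polystable whenever $x\in S$ has a closed orbit.
  \item $\pi\circ\theta$ induces a biholomorphism of $S\sslash G$ onto an open
    subset of $\M$. Here the holomorphic functions on open subsets of
    $S\sslash G$ are the invariant holomorphic functions on their preimages in
    $S$.
  \end{enumerate}
\end{proposition}

\subsection{The stable locus}
Put $\N^s=\N\cap\B^s$ and $\M^s=\B^s/\G^\C$. On these sets we have the usual
smooth K\"ahler quotient.

\begin{proposition}[{\cite[\S\S5--6]{Hitchin}, \cite{Fujiki}}]\label{prop:stable}
  $\B^s$ is a complex submanifold of $\sC$, and $\N^s$ is a real submanifold of
  $\B^s$. The map $\pi\colon\B^s\to\M^s$ is a holomorphic submersion of complex
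  manifolds, and $\ker d\pi$ is the tangent space to the $\G^\C$-orbit. For
  $q\in\N^s$, the space $\bH^1_q$ lies in $T_q\N^s$, and $d\pi$ maps it
  isomorphically onto $T_{\pi(q)}\M^s$.
\end{proposition}

The next fact is well known (cf.\ \cite[\S11]{Simpson94}). We read it off the
charts, so as to stay independent of the algebraic theory.

\begin{lemma}\label{lem:dense}
  $\M\setminus\M^s$ is a nowhere dense closed analytic subset of $\M$.
\end{lemma}
\begin{proof}
  A polystable Higgs bundle is stable exactly when its stabilizer has dimension
  1. In the chart at $p$, the set $\M\setminus\M^s$ is therefore cut out by the
  image of the closed invariant subvariety
  $\{x\in\nu^{-1}(0)\colon\dim G_x\geq2\}$. This image is Zariski closed in
  $\nu^{-1}(0)\sslash G$.

  It remains to find $x\in\nu^{-1}(0)$ with closed orbit and stabilizer $\C^*$,
  for then $\theta(tx)$ is stable for small $t\neq0$ and tends to $p$. Write
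  $\bH^1_p=\bigoplus_{i,j}H_{ij}\otimes\Hom(V_i,V_j)$, where $H_{ij}$ is the first
  cohomology of the Higgs bundle $\Hom(\E_i,\E_j)$. The form $\omega_\C$ pairs
  $H_{ij}$ with $H_{ji}$, and by Riemann--Roch
  \begin{equation}
    \dim H_{ij}=(2g_M-2)\operatorname{rk}\E_i\operatorname{rk}\E_j+2\delta_{ij}
    \geq2+2\delta_{ij}.
  \end{equation}
  So we can choose isotropic planes $\Lambda_{ii}\subset H_{ii}$ and, for
  $i\neq j$, lines $\Lambda_{ij}\subset H_{ij}$ such that $\Lambda_{ij}$
  annihilates $\Lambda_{ji}$. The subspace
  $\Lambda=\bigoplus\Lambda_{ij}\otimes\Hom(V_i,V_j)$ is invariant and isotropic,
  so $\nu$ vanishes on it. A point $x\in\Lambda$ consists of two endomorphisms of
  each $V_i$ and a map $V_i\to V_j$ for each $i\neq j$. Take the endomorphisms to
  generate the algebra $\End V_i$, and the other maps to be nonzero. Then $x$ is a
  simple quiver representation, so it has a closed orbit and only scalar
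  automorphisms \cite{LP}.
\end{proof}

\subsection{The line bundle}\label{sec:bundle}
Give $\bL$ the pullback of the Quillen metric, multiplied by
$\exp(-\frac{1}{4\pi}\|\Phi\|^2_{L^2})$. We use the following properties
\cite{Quillen,Donaldson}. The action of $\G^\C$ lifts holomorphically to $\bL$, and
$\G$ preserves the metric. The Chern connection $\nabla$ has curvature
$-2\pi\sqrt{-1}\Omega$. An element $\xi\in\Lie\G$ acts on $\bL$ by the horizontal
lift of its vector field on $\sC$, plus the rotation of the fibers by
\begin{equation}\label{eq:Kostant}
  2\pi\sqrt{-1}\langle\mu,\xi\rangle,\qquad
  \langle\mu,\xi\rangle=\pm\int_M\tr(\mu\xi).
\end{equation}
The sign depends on conventions and plays no role. Since the horizontal subspaces
are complex, it follows that
\begin{equation}\label{eq:hor}
  \text{the $\G^\C$-orbits in $\bL$ are horizontal at all points above $\N$.}
\end{equation}
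From now on, $\|\cdot\|$ denotes the multiple of the $L^2$-norm for which
$q\mapsto\|q-p\|^2$ is a $\sqrt{-1}\partial\bar{\partial}$-potential of
$2\pi\Omega$.

\subsection{Positive line bundles on complex spaces}
A continuous function $\phi$ on a complex space is \emph{plurisubharmonic} (psh)
if it is subharmonic on every holomorphic disc. It is \emph{strictly psh} if, for
every germ of a holomorphic map $F$ to some $\C^r$, the function
$\phi-\epsilon|F|^2$ is psh near the base point for some $\epsilon>0$. It is enough
to test one local embedding $F$ at each point. By \cite{FN,Richberg}, these
notions agree with those defined by local extension to a smooth ambient space.
Strict plurisubharmonicity is clearly preserved by restriction to a subspace and
by finite maxima.

The \emph{weight} of a Hermitian metric in a local holomorphic frame $s$ is
$-\log|s|^2$. We call a line bundle \emph{positive} if it has a continuous metric
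with strictly psh weights. We need two classical theorems.

\begin{proposition}\ \label{prop:classical}
  \begin{enumerate}
  \item A continuous function on a normal complex space is psh if it is psh
    outside a nowhere dense closed analytic subset.
  \item A positive line bundle on a normal compact complex space is ample.
  \end{enumerate}
\end{proposition}

Part (1) is due to Grauert and Remmert \cite{GR}. For smooth metrics, (2) is
Grauert's form of the Kodaira embedding theorem \cite[\S3]{Grauert}. The
continuous case reduces to it by Richberg's smoothing, in the form of
\cite[Theorem 1]{Varouchas}: continuous strictly psh functions on an open
covering, with pluriharmonic differences, can be replaced by smooth strictly psh
functions with the same differences.

\section{Descent of the line bundle}\label{sec:descent}
In this section we prove (1) of Theorem~\ref{thm:ample}. A function, or a section
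of $\bL$, on an open subset of $\B^{ss}$ is called holomorphic if it extends
holomorphically to $\sC$ near each point. We begin with the usual gauge fixing.

\begin{lemma}\label{lem:gauge}
  Each $p\in\N$ has an open neighborhood $O\subset\sC$ with holomorphic maps
  $\kappa\colon O\to\bH^1_p$ and $\gamma\colon O\to\G^\C$ such that $\kappa(p)=0$
  and
  \begin{equation}
    \kappa(q)\in S,\qquad q=\theta(\kappa(q))\gamma(q)\qquad
    \text{for all }q\in O\cap\B.
  \end{equation}
\end{lemma}
\begin{proof}
  Put $\Psi(x,\eta,\xi)=(\theta(x)+\eta)\exp\xi$, where $x\in\bH^1_p$, $\eta$ is a
  1-form in $\im(D_p'')^*$, and $\xi\in\Lie\G^\C$ is orthogonal to
  $\Lie G=\ker D''_p$. The derivative at $0$ is
  $(x,\eta,\xi)\mapsto x+\eta+D_p''\xi$, an isomorphism by the Hodge
  decomposition. Hence $\Psi$ is biholomorphic near $0$. Every element of $\G^\C$
  near $1$ has the form $b\exp\xi$, with $b\in G$ near $1$ and $\xi$ small. By
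  Proposition~\ref{prop:slice}(2), every $q\in\B$ near $p$ therefore has the form
  $\theta(x)b\exp\xi=\Psi(xb,0,\xi)$, with $xb\in S$ and $\xi$ small. Define
  $\kappa$ and $\log\gamma$ to be the first and last components of $\Psi^{-1}$.
\end{proof}

\begin{lemma}\label{lem:functions}
  A function $f$ on an open set $U\subset\M$ is holomorphic if and only if
  $f\circ\pi$ is holomorphic.
\end{lemma}
\begin{proof}
  If $f\circ\pi$ is holomorphic, then so is $f\circ\pi\circ\theta$ in every chart,
  and Proposition~\ref{prop:slice}(4) applies. Conversely, let $f$ be holomorphic
  and $p\in\N\cap\pi^{-1}(U)$. Near $0$, extend $f\circ\pi\circ\theta$ from $S$ to a
  holomorphic function $f'$ on $\bH^1_p$. Then $f'\circ\kappa$ extends $f\circ\pi$
  near $p$. By \eqref{eq:sat}, the $\G^\C$-translates of these neighborhoods cover
  $\pi^{-1}(U)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ample}(1)]
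  Fix $p\in\N$ and put $\rho(q)=\|q-p\|^2$. Let $\tau$ be the section of $\bL$ over
  $\sC$ obtained by parallel transport of a unit vector of $\bL_p$ along the rays
  from $p$. The curvature is the constant form $\partial\bar{\partial}\rho$, so in
  this radial gauge $\nabla\tau=\frac12(\bar{\partial}\rho-\partial\rho)\tau$. Thus
  \begin{equation}
    e=\exp(-\rho/2)\,\tau
  \end{equation}
  satisfies $\nabla e=-(\partial\rho)e$, and is a holomorphic frame on all of
  $\sC$. The connected group $K$ acts trivially on $\bL_p$ by \eqref{eq:hor}. It
  preserves $\nabla$ and $\rho$, and permutes the rays from $p$. Hence $e$ is
  $K$-equivariant, and so $G$-equivariant by the identity theorem.

  By Proposition~\ref{prop:slice}(2), the formula
  \begin{equation}
    s(\theta(x)g)=e(\theta(x))g,\qquad x\in S,\ g\in\G^\C,
  \end{equation}
  now gives a well-defined equivariant frame. With $O$ as in
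  Lemma~\ref{lem:gauge}, it agrees on $O\cap\B$ with the holomorphic section
  $q\mapsto e(q\gamma(q)^{-1})\gamma(q)$. By \eqref{eq:sat}, $s$ is defined and
  holomorphic on all of $\pi^{-1}(U_O)$.

  The ratio of an equivariant holomorphic section to such a frame is continuous
  and invariant, so it is constant on orbit closures. By
  Lemma~\ref{lem:functions}, it is the pullback of a holomorphic function on an
  open subset of $\M$. Therefore the equivariant holomorphic sections of $\bL$
  over the sets $\pi^{-1}(U)$ form an invertible sheaf $\sL$ on $\M$, and
  $\pi^*\sL=\bL|_{\B^{ss}}$.
\end{proof}

We define the metric on $\sL$ by identifying $\sL_{\pi(q)}$ with $\bL_q$ for
$q\in\N$. It is well defined and continuous, since $\M\cong\N/\G$.

The action $t(A,\Phi)=(A,t\Phi)$ lifts to $\bL$, which is a pullback from $\A$, and
the lift commutes with $\G^\C$. So $\C^*$ acts on $\M$ and on $\sL$. These actions
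are holomorphic. Indeed, for equivariant frames $s$ and $s'$, both
$\pi(t\theta(x))$ and $t\cdot s(\theta(x))/s'(t\theta(x))$ are $G$-invariant and
holomorphic in $(t,x)\in\C^*\times S$ where defined, and
$(\C^*\times S)\sslash G=\C^*\times(S\sslash G)$. The subgroup $U(1)$ preserves
$\N$ and the metric on $\bL$, hence also the metric on $\sL$. Finally, $h$ is
holomorphic by Lemma~\ref{lem:functions}.

\section{The K\"ahler metric}\label{sec:kahler}
In this section we prove Theorem~\ref{thm:kahler}. Let $s$ be a frame of $\sL$ over
an open set $U$, and let $\phi$ be its weight. Viewing $s$ as a frame of $\bL$, we
also have the weight $u=-\log|s|^2$ on $\pi^{-1}(U)$. By definition,
$u=\phi\circ\pi$ on $\N\cap\pi^{-1}(U)$. The first lemma is the standard
computation of the curvature on a K\"ahler quotient (cf.\ \cite{GS,Fan}).

\begin{lemma}\label{lem:levi}
  The function $\phi$ is smooth on $U\cap\M^s$. For $q\in\N^s\cap\pi^{-1}(U)$ and
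  $v\in\bH^1_q$, the Levi form of $\phi$ takes the value $\|v\|^2$ on $d\pi(v)$.
\end{lemma}
\begin{proof}
  Smoothness holds because $\N^s\to\M^s$ is a submersion. Consider
  $f=u-\phi\circ\pi$ on $\B^s\cap\pi^{-1}(U)$. At $q\in\N^s$, the differential $df$
  vanishes on $T_q\N^s$. It also vanishes on $\ker d\pi$, since $\nabla s$ does by
  \eqref{eq:hor}. These two spaces span $T_q\B^s$, so $\partial f=0$ at every point
  of $\N^s$. Pulling back to $\N^s$ and applying $d$, we find that
  $\partial\bar{\partial}f$ restricts to zero on $T_q\N^s$, and in particular on its
  complex subspace $\bH^1_q$. The lemma follows, since the Levi form of $u$ is
  $\|\cdot\|^2$.
\end{proof}

The second lemma provides a bound that is uniform as $q$ approaches a solution
which is not stable.

\begin{lemma}\label{lem:elliptic}
  For each $p\in\N$ there is a constant $C$ such that $\|v\|_k\leq C\|v\|$ for all
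  $q\in\B$ near $p$ and all $v\in\bH^1_q$.
\end{lemma}
\begin{proof}
  The operator $P_p-P_q$ has order zero, and its coefficients are real-linear in
  $q-p$. Since $P_qv=0$, the elliptic estimate for $P_p$ and Sobolev multiplication
  give
  \begin{equation}
    \|v\|_k\leq C_1\bigl(\|(P_p-P_q)v\|_{k-1}+\|v\|\bigr)
    \leq C_2\|q-p\|_k\|v\|_k+C_1\|v\|.
  \end{equation}
  When $C_2\|q-p\|_k\leq\frac12$, this yields $\|v\|_k\leq2C_1\|v\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kahler}]
  Let $p\in\N\cap\pi^{-1}(U)$, and let $F$ be a holomorphic map to $\C^r$ defined
  near $\pi(p)$. By Lemma~\ref{lem:functions}, $F\circ\pi$ extends to a holomorphic
  map $F'$ on a neighborhood $O\subset\sC$ of $p$. Shrink $O$ so that $F$ and $\phi$
  are defined on $U_O$, the operator norm of $dF'$ is bounded on $O$ by some
  $C'>0$, and Lemma~\ref{lem:elliptic} holds on $O\cap\B$.

  Every tangent vector to $U_O\cap\M^s$ has the form $d\pi(v)$, with
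  $q\in O\cap\N^s$ and $v\in\bH^1_q$. For such a vector,
  \begin{equation}
    |dF(d\pi(v))|=|dF'_q(v)|\leq C'\|v\|_k\leq CC'\|v\|.
  \end{equation}
  The Levi form of $|F|^2$ is $|dF|^2$. Hence, by Lemma~\ref{lem:levi}, the
  continuous function $\phi-(CC')^{-2}|F|^2$ is psh on $U_O\cap\M^s$. By
  Lemma~\ref{lem:dense} and Proposition~\ref{prop:classical}(1), it is psh on
  $U_O$. Thus $\phi$ is strictly psh. The assertion about the stable locus is
  Lemma~\ref{lem:levi}.
\end{proof}

\section{Projective compactification}\label{sec:proj}

\subsection{Charts at infinity}
Choose a basis of each $H^0(M,\K_M^d)$, let $y_1,\dots,y_N$ be the resulting
components of $h$, and put $y_0=z$. The map
$y=(y_0,\dots,y_N)\colon\M\times\C\to\C^{N+1}$ is proper, and $W=\{y\neq0\}$. We
have $y_i(tw)=t^{d_i}y_i(w)$, where $d_0=1$ and $1\leq d_i\leq n$. In particular,
each $d_i$ divides $m$. Set
\begin{equation}
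  W_i=\{y_i=1\}\subset W,\qquad\Gamma_i=\{\zeta\in\C^*\colon\zeta^{d_i}=1\},\qquad
  X_i=\{y_i\neq0\}/\C^*\subset\bar{\M}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
  The action map $\C^*\times W_i\to\{y_i\neq0\}$ is an unramified covering with
  group $\Gamma_i$. Its local inverses are $w\mapsto(t,t^{-1}w)$, where $t$ is a
  branch of $y_i(w)^{1/d_i}$. It follows that $W_i$ is normal, and that
  $X_i=W_i/\Gamma_i$ as ringed spaces. A quotient of a normal complex space by a
  finite group is a normal complex space \cite{Cartan}, so each $X_i$ is one.

  The $X_i$ are the preimages of the standard affine charts under the
  holomorphic map
  \begin{equation}
    Y=[y_0^{m/d_0}:\dots:y_N^{m/d_N}]\colon\bar{\M}\to\mathbb{P}^N.
  \end{equation}
  Two points of $\bar{\M}$ either have different images under $Y$ or lie in a
  common $X_i$, so $\bar{\M}$ is Hausdorff. It is compact, because every orbit in
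  $W$ meets the compact set $\{\max_i|y_i|=1\}$.

  Let $\sH=Y^*\sO(1)$, with its coordinate sections $Y_0,\dots,Y_N$, so that
  $X_i=\{Y_i\neq0\}$. We have $X_0=W_0=\M$, and this set is dense because
  $\M\times\C^*$ is dense in $W$. Hence $Z=\{Y_0=0\}$ is the nowhere dense zero set
  of a section of a line bundle, and has pure codimension 1.
\end{proof}

\subsection{Projectivity}
We first extend $\sL^m$ and obtain positivity chart by chart. We keep the name
$\sL$ for its pullback to $\M\times\C$.

\begin{lemma}\label{lem:extend}
  $\sL^m$ extends to a line bundle $L$ on $\bar{\M}$ whose restriction to each
  $X_i$ is positive.
\end{lemma}
\begin{proof}
  Let $L$ be the sheaf on $\bar{\M}$ of $\C^*$-equivariant sections of $\sL^m|_W$.
  Over $X_i$, it is the sheaf of $\Gamma_i$-equivariant sections of
  $\sL^m|_{W_i}$. If $s$ is a frame of $\sL$ on an invariant neighborhood of a
  $\Gamma_i$-orbit in $W_i$, then
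  $\bigotimes_{\zeta\in\Gamma_i}(\zeta^*s)^{m/d_i}$ is an equivariant frame of
  $\sL^m$. So $L$ is a line bundle, and $L|_{X_0}=\sL^m$.

  Multiply the metric on $\sL^m\to\M\times\C$ by $\exp(-|z|^2)$. The result is
  $U(1)$-invariant, and its weights $m\phi+|z|^2$ are strictly psh by
  Theorem~\ref{thm:kahler}. Its restriction to $W_i$ descends to a continuous
  metric on $L|_{X_i}$. Let $\phi_i$ be a weight of this metric and $F$ a
  holomorphic map to $\C^r$, both defined near $x\in X_i$. For small $\epsilon>0$,
  the pullback of $\phi_i-\epsilon|F|^2$ to $W_i$ is psh near the fiber over $x$.
  The group $\Gamma_i$ acts freely where $z\neq0$, so $W_i\to X_i$ is locally
  biholomorphic over $X_i\setminus Z$. Hence $\phi_i-\epsilon|F|^2$ is psh near $x$
  outside $Z$, and also across $Z$ by Proposition~\ref{prop:classical}(1).
\end{proof}

\begin{lemma}\label{lem:glue}
  For large integers $a$, the line bundle $L\otimes\sH^a$ is positive on
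  $\bar{\M}$.
\end{lemma}
\begin{proof}
  Work in local frames of $L$ and $\sH$. Let $\phi_i$ be the weight of the positive
  metric on $L|_{X_i}$, and put $\lambda_i=\log|Y_i|^2$ and
  $\lambda=\max_i\lambda_i$. Since $\lambda_i$ is pluriharmonic on $X_i$, the
  functions $\phi_i+a\lambda_i$ are strictly psh. They are the weights of a metric on
  $(L\otimes\sH^a)|_{X_i}$. The differences $\phi_i-\phi_j$ and $\lambda_i-\lambda$
  do not depend on the frames. The sets $Q_i=\{\lambda_i\geq\lambda-1\}\subset X_i$
  are compact and cover $\bar{\M}$. Take $a$ so large that $|\phi_i-\phi_j|<a$ on
  $Q_i\cap Q_j$ for all $i,j$, and define a metric on $L\otimes\sH^a$ by the weights
  \begin{equation}
    \psi(x)=\max\{\phi_i(x)+a\lambda_i(x)\colon x\in Q_i\}.
  \end{equation}

  Fix $x$, and choose $j$ with $\lambda_j(x)=\lambda(x)$. Then $Q_j$ is a
  neighborhood of $x$. If $\lambda_i(x)<\lambda(x)-1$, the index $i$ does not occur
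  near $x$. If $\lambda_i(x)=\lambda(x)-1$, then
  $\phi_i+a\lambda_i<\phi_j+a\lambda_j$ at $x$, and therefore near $x$, so the index
  $i$ can be omitted. For every other $i$, the set $Q_i$ is a neighborhood of $x$.
  Thus, near $x$, the function $\psi$ is the maximum of a fixed finite family of
  continuous strictly psh functions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ample}(2)]
  Put $\bar{\sL}=L\otimes\sH^a$, with $a$ as in Lemma~\ref{lem:glue}. Since $Y_0$
  trivializes $\sH$ over $\M$, we have $\bar{\sL}|_\M\cong\sL^m$. By
  Proposition~\ref{prop:classical}(2), $\bar{\sL}$ is ample, so $\bar{\M}$ embeds in a
  projective space. Chow's theorem shows that $\bar{\M}$ and $Z$ are algebraic.
  Hence $\M=\bar{\M}\setminus Z$ is quasi-projective.
\end{proof}

\subsection{The exponent}
The main result is now proved. To see that $m$ cannot be lowered, we use cyclic
Higgs bundles, whose role as the orbifold points at infinity was pointed out by
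Simpson \cite[\S6]{Simpson09}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
  Let $L'$ be an extension of $\sL^l$, and let $\varpi\colon W\to\bar{\M}$ be the
  quotient map. The equivariant line bundle $T=\sL^l\otimes\varpi^*(L')^{-1}$ has a
  frame over $\M\times\{1\}$, and hence an equivariant frame $\sigma$ over
  $\M\times\C^*$. For $x\notin h^{-1}(0)$, let $r$ be the winding number of
  $\sigma(x,\cdot)$ around $z=0$, computed in a frame of $T$ near $(x,0)$. It is
  locally constant in $x$. It is therefore constant, since $\M$ is irreducible
  (by \cite[\S11]{Simpson94} and the comparison in \cite{FanC}).

  Fix $2\leq d\leq n$ and put $\zeta=\exp(2\pi\sqrt{-1}/d)$. Suppose that $\zeta$
  fixes $x\notin h^{-1}(0)$. It acts on $\sL^l_x$ and on $T_{(x,0)}$ by the same
  scalar $\chi$. By averaging, choose a frame $e$ of $T$ over a small disc in
  $\{x\}\times\C$ with $\zeta\cdot e(z)=\chi e(\zeta z)$. Writing $\sigma=fe$, we get
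  $f(\zeta z)=\chi f(z)$. The argument of $f$ thus increases by $2\pi r/d$ along the
  arc from $z$ to $\zeta z$, so $\chi=\zeta^r$. In particular, $\chi$ is the same at
  all such fixed points.

  We now exhibit two of them. Choose $x_0,x_1\in M$ such that $\K_M(-x_0-x_1)$ has
  a nonzero section. For $\epsilon\in\{0,1\}$, put $E_0=\sO(\epsilon x_0)$,
  $E_1=\sO(-\epsilon x_1)$, and $E_j=\sO$ for $2\leq j<d$. Choose nonzero maps
  $E_j\to E_{j+1}\otimes\K_M$, with indices modulo $d$, and let $\Phi$ be their sum.
  The automorphism $g$ that acts by $\zeta^j$ on $E_j$ satisfies
  $g^{-1}(\zeta\Phi)g=\Phi$. The first Harder--Narasimhan subbundle of
  $(\bigoplus E_j,\Phi)$ is preserved by $g$ and by $\Phi$, so it is the whole
  bundle. Add the trivial Higgs bundle of rank $n-d$, with $g=1$ on it, and
  identify the orthogonal sum with $E$. We obtain $(A,\Phi)\in\B^{ss}$, and
  $x=\pi(A,\Phi)$ is fixed by $\zeta$. Also $h(x)\neq0$, as $\Phi$ is not nilpotent.

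  The action of $\zeta$ on $\sL_x$ is the action of $g$ on $\bL_{(A,0)}$. We have
  $g=\exp\xi$, where $\xi$ is $2\pi\sqrt{-1}j/d$ on $E_j$ and zero on the added
  summand. This $\xi$ fixes $(A,0)$, and by the Chern--Weil formula
  \begin{equation}
    \langle\mu(A,0),\xi\rangle=\pm\frac1d\sum_jj\deg E_j=\mp\frac{\epsilon}{d}.
  \end{equation}
  By \eqref{eq:Kostant}, $\chi=\zeta^{\mp\epsilon l}$. Comparing $\epsilon=0$ with
  $\epsilon=1$ shows that $d$ divides $l$. This holds for every $d\leq n$, so $m$
  divides $l$.
\end{proof}

\end{document}
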